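\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JS}{\mathcal{Z}}

\title{$\JS$-stability of crossed products without Rohlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matui and Sato on $\JS$-stability
of crossed products by strongly outer actions of $\Z^N$ and of finite groups.
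Invariant central matrix algebras are constructed directly in a tensor power,
with no Rohlin theorem and no classification theory.
The argument applies to every action of a countable amenable group
on a unital simple separable nuclear $\JS$-stable $C^*$-algebra with a trace.
\end{abstract}

\section{Introduction}

Tensorial absorption of the Jiang-Su algebra $\JS$ \cite{JS} is the regularity
hypothesis in the classification of simple nuclear $C^*$-algebras,
and one wants to know when crossed products inherit it.
I. Hirshberg and W. Winter \cite{HW} settled this for actions with a Rohlin
property, and Y. Sato \cite{S1} treated automorphisms of $\JS$.
H. Matui and Y. Sato \cite{MS1} then proved the following theorem.
Let $A$ be a unital simple separable nuclear $\JS$-stable $C^*$-algebra
satisfying the UCT, whose tensor product with the universal UHF algebra
has tracial rank zero.
Let $\alpha$ be an action of $\Z^N$ or of a finite group on $A$.
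Suppose either that $\alpha$ has the weak Rohlin property,
or that $\alpha$ is strongly outer and $A$ has finitely many extremal traces
(all invariant, if the group is $\Z^N$ with $N\geq2$).
Then $\alpha$ is strongly cocycle conjugate to $\alpha\otimes\id_\JS$,
and so the crossed product is $\JS$-stable.

The hypotheses were weakened in \cite{MS3,S2,Sz2,GHV}.
In particular G. Szab\'o \cite{Sz2} covered all actions of countable amenable
groups when there are finitely many extremal traces.
These proofs, like the original one, obtain invariant central sequences
from the theory of injective factors and of group actions on them,
due to A. Connes \cite{C} and A. Ocneanu \cite{O}.
A recent preprint of OpenAI \cite{OAI} removes the restriction on traces,
and E. Gardella \cite{G} extends it to amenable actions of arbitrary countable groups.
There a central limit theorem and Gaussian quadratic forms give
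equivariant uniform property $\Gamma$.
One then applies a theorem of G. Szab\'o and L. Wouters \cite{SW},
which combines a tracial local-to-global principle
with the von Neumann algebraic results.

In this paper we replace all of that by a direct construction.
We prove that $\alpha$ is strongly cocycle conjugate to $\alpha\otimes\id_\JS$
for any action of a countable amenable group on a unital simple separable nuclear
$\JS$-stable $C^*$-algebra with a tracial state (Corollary \ref{main}).
This contains both cases of the theorem of \cite{MS1}.
The statement, up to the word `strongly', is that of \cite{OAI}.
What is new is the construction of invariant matrix algebras
(Theorem \ref{McDuff}), which has three steps.
A telescoping sum gives a small matrix algebra
whose translates almost agree wherever they overlap (Lemma \ref{overlap}).
A level set of its F{\o}lner average is a small,
almost invariant matrix algebra (Lemma \ref{small}).
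A geometric series of independent copies of the latter fills up the unit
(Proposition \ref{large}).
Each step treats all traces at once.

Several ideas here have earlier sources.
Commuting copies of an orbit algebra, and their independence under extremal traces,
are also the starting point of \cite{OAI}.
Lemma \ref{small} uses the level sets of I. Namioka \cite{N}
in the noncommutative form of \cite[Section 1]{C}.
Building a large matrix algebra from small ones goes back to
S. Popa \cite{P}; see \cite{EHSSTW} for a recent uniform tracial version.
Section 4 passes from traces to the operator norm by property (SI).
Its arguments are those of \cite{S1,MS1,MS2,KR,S2,Sz2},
and we give them in full, in the special case that we need.
The classification of $\Z^2$-actions on $\JS$,
obtained in \cite{MS1} as an application, is not reproved here.

\section{Preliminaries}

Let $A$ be a unital $C^*$-algebra.
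We write $U(A)$ for its unitary group and $T(A)$ for its set of tracial states,
and put $\lVert a\rVert_\tau=\tau(a^*a)^{1/2}$ and
$\lVert a\rVert_2=\sup_{\tau\in T(A)}\lVert a\rVert_\tau$.
We abbreviate `completely positive contractive' to c.p.c.
Set
\[
A^\infty=\ell^\infty(\N,A)/c_0(A),\qquad A_\infty=A^\infty\cap A',\qquad
J=\{(x_n)_n\in A^\infty\mid\lVert x_n\rVert_2\to0\}.
\]
Actions induced by an action $\alpha$ on these algebras and on tensor powers
are again called $\alpha$, and $(A_\infty)^\alpha$ is the fixed point algebra.
A \emph{limit trace} is a trace $(x_n)_n\mapsto\lim_{\mathcal U}\tau_n(x_n)$
on $A^\infty$, where $\tau_n\in T(A)$ and $\mathcal U$ is a free ultrafilter.
For self-adjoint $x$, the infimum of $\tau(x)$ over limit traces is
$\liminf_n\min_{\tau\in T(A)}\tau(x_n)$.
A positive element lies in the ideal $J$ exactly when all limit traces vanish on it.

By the \emph{diagonal argument} we mean the following observation.
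Consider countably many conditions $F^{(j)}_n(x_n)\to0$ on a sequence $(x_n)_n$,
where $F^{(j)}_n\geq0$.
If for each $l$ some sequence satisfies $\limsup_nF^{(j)}_n(x_n)<1/l$ for all $j\leq l$,
then some sequence satisfies all the conditions.
Indeed, use the $l$-th sequence on the $l$-th of a succession of long intervals.

\begin{df}
Actions $\alpha:G\curvearrowright A$ and $\beta:G\curvearrowright C$ are
\emph{strongly cocycle conjugate} if there are unitaries $x_n\in A$
and an isomorphism $\mu:A\to C$ such that the limits
$u_g=\lim_nx_n\alpha_g(x_n^*)$ exist and
$\beta_g\circ\mu=\mu\circ\Ad u_g\circ\alpha_g$ for all $g\in G$.
The family $(u_g)_g$ is then an $\alpha$-cocycle.
\end{df}

Let $I(p,q)$ be the algebra of continuous functions $[0,1]\to M_p\otimes M_q$
with values in $M_p\otimes1$ at $0$ and in $1\otimes M_q$ at $1$.
By \cite{JS}, $\JS$ is simple and nuclear, has a unique trace $\omega$,
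and is the closure of an increasing union of unital subalgebras $I(p,q)$
with $p,q$ coprime.
Also $\JS\cong\JS^{\otimes\infty}$,
and the flip on $\JS\otimes\JS$ is approximately inner.

The other results that we quote are listed below.
In (3)--(6), $A$ is unital, simple, separable and infinite dimensional.
\begin{enumerate}
\item \cite{CE}, \cite[Theorem 10.2.1]{L}.
C.p.c.\ maps from $M_k$, and homomorphisms from $C_0((0,1],M_k)$,
into a quotient $C^*$-algebra lift to maps of the same kind.
\item \cite[Proposition 5.1]{RW}, \cite[Proposition 2.1]{S1}.
A unital $C^*$-algebra admits a unital homomorphism from $I(k,k{+}1)$
if it contains $c_1,\dots,c_k,s$ with
\[
c_1\geq0,\qquad c_ic_j^*=\delta_{ij}c_1^2,\qquad
s^*s=1-\sum_ic_i^*c_i,\qquad c_1s=s.
\]
\item \cite[Corollary 4.6]{R2}.
Let $A$ be exact and $\JS$-stable, and let $a,b\in A$ be positive.
If $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$,
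where $d_\tau(a)=\lim_n\tau(a^{1/n})$,
then $a$ is a limit of elements $t^*bt$ with $t\in A$.
\item Glimm's lemma \cite[Proposition 1.7.1]{BO}.
If $\pi$ is a unital representation of $A$ on a separable Hilbert space $H$,
every unital completely positive map $A\to M_n$ is a pointwise limit of maps
$V^*\pi(\cdot)V$ with $V:\C^n\to H$ isometric.
(The range of $\pi$ contains no non-zero compact operator.)
\item Excision \cite[Proposition 2.2]{AAP}.
For a pure state $\rho$ of $A$ there are positive elements $x_n$ of norm one
with $\lVert x_n(a-\rho(a))x_n\rVert\to0$ for all $a\in A$.
\item Kishimoto's lemma \cite[Lemma 1.1]{K}.
Let $\beta$ be an outer automorphism of $A$, $a\in A$ and $\delta>0$.
Every non-zero hereditary subalgebra contains a positive $x$ of norm one
with $\lVert xa\beta(x)\rVert<\delta$.
\end{enumerate}

\section{A McDuff type theorem}

From now on $G$ is a countable discrete amenable group.
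Our aim in this section is Theorem \ref{McDuff}.
Fix $k\geq2$.
Let $D$ be a unital $C^*$-algebra with a tracial state and an action $\alpha$ of $G$,
and suppose that $D$ contains a unital copy of $M_k$, not necessarily invariant.
Let $B$ be the infinite maximal tensor power of $D$, with the diagonal action.
Tensor powers of $B$ are also maximal.
We need only three properties of $B$.
\begin{itemize}
\item $B^{\otimes n}$ is equivariantly isomorphic to $B$.
\item $B$ contains a unital copy of $M_d$ whenever $d$ is a power of $k$.
\item Every extremal trace $\tau$ on $B^{\otimes n}$ is a product trace.
\end{itemize}
For the last one, let $b$ be a positive contraction in one factor.
Then $\tau(\,\cdot\,b)$ is a positive trace dominated by $\tau$,
so it equals $\tau(b)\tau$.
Consequently an inequality which is affine in $\tau$
need only be checked for product traces.

For a homomorphism $\psi$ from $M_d$ to a tensor power of $B$,
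not necessarily unital, put
\[
\partial_{g,h}\psi(x)
=\alpha_g(\psi(x))\,\alpha_h(\psi(1))-\alpha_g(\psi(1))\,\alpha_h(\psi(x)).
\]
This vanishes when $\alpha_g\circ\psi$ and $\alpha_h\circ\psi$ are orthogonal,
and also when they are equal.
We do not have to know which case occurs, and so outerness plays no role.

\begin{lem}\label{overlap}
Let $d$ be a power of $k$.
There exist homomorphisms $\psi_n:M_d\to B$ and numbers $\theta_n>0$ such that
$\tau(\psi_n(1))=\theta_n$ for all $\tau\in T(B)$ and
\[
\lim_{n\to\infty}\theta_n^{-1}\lVert\partial_{g,h}\psi_n(x)\rVert_2^2=0
\qquad(g,h\in G,\ x\in M_d).
\]
\end{lem}
\begin{proof}
Regard $M_d$ as a unital subalgebra of $B$,
and let $R$ be a basis of $M_d$ consisting of rank one projections.
It is enough to treat $x\in R$. We write $\partial$ for $\partial_{g,h}$.
Let $I=\{1,\dots,n\}\times R^n$.
For $i=(j,w_1,\dots,w_n)\in I$ define $\phi_i:M_d\to B^{\otimes n}$ by
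\[
\phi_i(x)=w_1\otimes\dots\otimes w_{j-1}\otimes x\otimes
w_{j+1}\otimes\dots\otimes w_n.
\]
Every trace takes the value $d^{1-n}$ on $\phi_i(1)$.
Given a product trace $\tau=\tau_1\otimes\dots\otimes\tau_n$, set
\[
c_j=\frac1d\sum_{w\in R}\tau_j(\alpha_g(w)\alpha_h(w))\in[0,1].
\]
The mean of $\lVert\alpha_g(w)\alpha_h(w)\rVert_{\tau_j}^2$ over $w\in R$ is $c_j/d$, and
\[
\lVert\alpha_g(x)-\alpha_h(x)\rVert_{\tau_j}^2
\leq\sum_{w\in R}\lVert\alpha_g(w)-\alpha_h(w)\rVert_{\tau_j}^2=2d(1-c_j).
\]
Now $\partial\phi_i(x)$ is the elementary tensor with $\alpha_g(x)-\alpha_h(x)$
in position $j$ and $\alpha_g(w_l)\alpha_h(w_l)$ in each position $l\neq j$.
Therefore
\begin{equation}\label{telescope}
\frac1{\lvert I\rvert}\sum_{i\in I}\lVert\partial\phi_i(x)\rVert_\tau^2
\leq\frac{2d}{n}\,d^{1-n}\sum_{j=1}^n(1-c_j)\prod_{l\neq j}c_l
\leq\frac{2d}{n}\,d^{1-n},
\end{equation}
because $\sum_j(1-c_j)c_1\cdots c_{j-1}=1-c_1\cdots c_n\leq1$.

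It remains to realize this mean by a single homomorphism.
Take a rank one projection $q$ in a large unital matrix subalgebra of $B$,
and let $\eta$ be its trace.
Let $q_i\in B^{\otimes I}$ be the tensor with $q$ in position $i$ and $1-q$ elsewhere.
The $q_i$ are mutually orthogonal projections
of trace $\eta'=\eta(1-\eta)^{\lvert I\rvert-1}$.
Define
\[
\psi_n(x)=\sum_{i\in I}q_i\otimes\phi_i(x)\in B^{\otimes I}\otimes B^{\otimes n}\cong B,
\qquad\theta_n=\lvert I\rvert\eta'd^{1-n}.
\]
Let $\tau$ be a product trace,
and expand $\partial\psi_n(x)$ as a sum over pairs $(i,i')$.
The diagonal terms $\alpha_g(q_i)\alpha_h(q_i)\otimes\partial\phi_i(x)$
have orthogonal ranges, and $\lVert\alpha_g(q_i)\alpha_h(q_i)\rVert_\tau^2\leq\eta'$.
By \eqref{telescope}, their sum has $\lVert\cdot\rVert_\tau$
at most $(2d\theta_n/n)^{1/2}$.
For $i\neq i'$, the projections $\alpha_g(q_i)$ and $\alpha_h(q_{i'})$ lie under
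projections of trace $\eta$ in different tensor factors,
so $\lVert\alpha_g(q_i)\alpha_h(q_{i'})\rVert_\tau\leq\eta$.
Hence
\[
\lVert\partial\psi_n(x)\rVert_2\leq(2d\theta_n/n)^{1/2}+2\lvert I\rvert^2\eta.
\]
For fixed $n$, the ratio $\theta_n/\eta$ has a positive limit as $\eta\to0$.
So we can choose $\eta$ such that the last term is at most $(\theta_n/n)^{1/2}$.
\end{proof}

The F{\o}lner average of the translates of $\psi_n$ is almost invariant,
but its value at $1$ may be far from a projection.
We correct this by cutting at a level.
Since a single level need not suit all traces, we use $m$ levels simultaneously,
indexed by the diagonal of an extra matrix factor.

\begin{lem}\label{small}
For any finite subset $F\subset G$ and $\ep\in(0,1)$,
there exist a c.p.c.\ map $\Theta:M_k\to B$ and $\theta>0$ such that
\[
\tau(\Theta(1))\leq(1+\ep)\theta\quad\text{and}\quad
\re\tau\bigl(\Theta(u)^*\alpha_g(\Theta(u))\bigr)\geq(1-\ep)\theta
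\]
for all $\tau\in T(B)$, $u\in U(M_k)$ and $g\in F$.
\end{lem}
\begin{proof}
Put $\delta=\ep^2/8$.
Choose a non-empty finite $K\subset G$ with
$\lvert K\cap gK\rvert\geq(1-\delta)\lvert K\rvert$ for $g\in F$,
and let $L=K\cup FK$.
Let $m>4\lvert L\rvert/\ep$ be a power of $k$,
and take $\psi_n$ and $\theta_n$ from Lemma \ref{overlap} for $M_d=M_k\otimes M_m$.
Set
\[
b=\sum_{j=1}^m\frac mj\,e_{jj}\in M_m,\qquad
f(t)=\min\{1,m(t-1)_+\},\qquad\chi(t)=(f(t)/t)^{1/2},
\]
with $\chi(0)=0$.
For $E\subset L$ and $x\in M_k$, define
\begin{equation}\label{Theta}
\begin{aligned}
\Psi_{n,E}(x)&=\frac1{\lvert K\rvert}\sum_{h\in E}\alpha_h(\psi_n(x\otimes b)),\\
\Theta_{n,E}(x)&=\chi(\Psi_{n,E}(1))\,\Psi_{n,E}(x)\,\chi(\Psi_{n,E}(1)).
\end{aligned}
\end{equation}
Since $\Theta_{n,E}(1)=f(\Psi_{n,E}(1))\leq1$, the map $\Theta_{n,E}$ is c.p.c.
Moreover $\alpha_g\circ\Theta_{n,K}=\Theta_{n,gK}$ for $g\in F$.
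We claim that $\Theta_{n,K}$ and $\theta_n$ work for some $n$.

Suppose not, and choose $\tau_n,u_n,g_n$ violating the conclusion for each $n$.
Let $C_n$ be the $C^*$-algebra generated by $\alpha_h(\psi_n(M_d))$, $h\in L$.
The trace $\theta_n^{-1}\tau_n$ has norm at most $\lvert L\rvert$ on $C_n$,
since the support of $C_n$ is a join of $\lvert L\rvert$ projections of trace $\theta_n$.
Along a free ultrafilter, let $u=\lim u_n$, $g=\lim g_n$,
and let $\sigma=\lim\theta_n^{-1}\tau_n$, a bounded positive trace on $\prod_nC_n$.
In its GNS representation, let $\pi_h(x)$ and $\Theta_E(x)$ be the images of
$(\alpha_h(\psi_n(x)))_n$ and $(\Theta_{n,E}(x))_n$, and put $p_h=\pi_h(1)$.
Let $N$ be the von Neumann algebra generated by the $\pi_h(M_d)$, $h\in L$,
acting on the closed span of the ranges of the $p_h$.
Then $\sigma$ gives a normal trace on $N$ with
$\sigma(p_h)=1$ and $\sigma(1)\leq\lvert L\rvert$.
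We will reach a contradiction by proving
\begin{equation}\label{goal}
\sigma(\Theta_K(1))\leq1\quad\text{and}\quad
\sigma(\Theta_K(u)^*\Theta_{gK}(u))>1-\ep.
\end{equation}

Lemma \ref{overlap} gives $\pi_h(x)p_{h'}=p_h\pi_{h'}(x)$ for $h,h'\in L$.
Hence $\pi_h(v)^*\pi_{h'}(v)=p_hp_{h'}$ for $v\in U(M_d)$,
and $\sum_hp_h\xi_h\mapsto\sum_h\pi_h(v)\xi_h$ is a well-defined isometry.
As unitaries span $M_d$, the formula $\pi(x)p_h=\pi_h(x)$ defines
a unital representation $\pi$ of $M_d$.
Its range commutes with $N'$, and so lies in $N$.
Taking adjoints shows that it commutes with each $p_h$.
Thus we may write
\[
N=N_0\otimes M_k\otimes M_m,\qquad p_h\in N_0,\qquad\pi_h(x)=p_h\otimes x,
\]
and $\sigma$ is the product of $\sigma|_{N_0}$ and the normalized matrix traces.
Put $a_E=\lvert K\rvert^{-1}\sum_{h\in E}p_h$ and $f_j(t)=f(mt/j)$.
Then \eqref{Theta} becomes
\[
\Theta_E(x)=\sum_{j=1}^mf_j(a_E)\otimes x\otimes e_{jj}.
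\]
The function $f_j$ is $0$ for $t\leq j/m$ and $1$ for $t\geq(j+1)/m$.
So, for $s,t\in[0,1]$,
\begin{equation}\label{levels}
\frac1m\sum_jf_j(t)\leq t\quad\text{and}\quad
\frac1m\sum_jf_j(s)f_j(t)\geq\min\{s,t\}-\frac2m.
\end{equation}
In particular $\sigma(\Theta_K(1))\leq\sigma(a_K)=1$.

Left multiplication by $a_K$ and right multiplication by $a_{gK}$
are commuting positive contractions on $L^2(N_0,\sigma)$.
The spectral theorem gives a positive measure $\nu$ on $[0,1]^2$,
of mass at most $\lvert L\rvert$, such that
$\sigma(\zeta(a_K)\zeta'(a_{gK}))=\int\zeta(s)\zeta'(t)\,d\nu$
for continuous $\zeta,\zeta'$.
Let $\lambda=\int\min\{s,t\}\,d\nu$, so that $\int\max\{s,t\}\,d\nu=2-\lambda$.
Both $a_K$ and $a_{gK}$ dominate $a_{K\cap gK}$.
Operator monotonicity of the square root and the Cauchy-Schwarz inequality yield
\[
1-\delta\leq\sigma(a_{K\cap gK})\leq\sigma(a_K^{1/2}a_{gK}^{1/2})
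=\int\sqrt{st}\,d\nu\leq\sqrt{\lambda(2-\lambda)}.
\]
Thus $(1-\lambda)^2\leq2\delta$, and $\lambda\geq1-\ep/2$.
Finally, by \eqref{levels},
\[
\sigma(\Theta_K(u)^*\Theta_{gK}(u))
=\int\frac1m\sum_jf_j(s)f_j(t)\,d\nu
\geq\lambda-\frac{2\lvert L\rvert}m>1-\ep.
\]
This proves \eqref{goal}.
\end{proof}

\begin{prop}\label{large}
For any finite subset $F\subset G$ and $\ep>0$,
there exists a c.p.c.\ map $\Phi:M_k\to B$ such that
\[
\re\tau\bigl(\Phi(u)^*\alpha_g(\Phi(u))\bigr)\geq1-\ep
\]
for all $\tau\in T(B)$, $u\in U(M_k)$ and $g\in F$.
\end{prop}
\begin{proof}
Assume $F\neq\emptyset$.
Let $\gamma(\Phi)$ be the infimum of the left hand side over $\tau,u,g$,
and let $\gamma\in[0,1]$ be the supremum of $\gamma(\Phi)$ over all c.p.c.\ maps.
We must show that $\gamma=1$.
For $\ep\in(0,1)$ take $\Theta$ and $\theta$ from Lemma \ref{small},
and put $z=\Theta(1)$.
Given $\Phi$ with $\gamma(\Phi)\geq0$, define a c.p.c.\ map into $B\otimes B\cong B$ by
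\[
\Phi'(x)=\Theta(x)\otimes1+(1-z)\otimes\Phi(x).
\]
Fix $\tau=\tau_1\otimes\tau_2$, $u$ and $g$, and write $z'=\alpha_g(z)$.
Lemma \ref{small} gives $\tau_1(zz')\geq(1-\ep)\theta$,
while $\tau_1(z)$ and $\tau_1(z')$ are at most $(1+\ep)\theta$.
Evaluating at $1$, we see that the positive functionals
\[
x\mapsto\tau_1(\Theta(x)(1-z'))\quad\text{and}\quad
x\mapsto\tau_1((1-z)\alpha_g(\Theta(x)))
\]
have norm at most $2\ep\theta$.
This bounds the two cross terms of $\tau(\Phi'(u)^*\alpha_g(\Phi'(u)))$.
The other two terms are
\[
\tau_1\bigl(\Theta(u)^*\alpha_g(\Theta(u))\bigr)\quad\text{and}\quad
\tau_1((1-z)(1-z'))\,\tau_2\bigl(\Phi(u)^*\alpha_g(\Phi(u))\bigr),
\]
and $\tau_1((1-z)(1-z'))\geq\max\{0,1-(1+3\ep)\theta\}$.
It follows that
\[
\gamma\geq\gamma(\Phi')\geq(1-5\ep)\theta+(1-(1+3\ep)\theta)\,\gamma(\Phi).
\]
Letting $\gamma(\Phi)\to\gamma$ and cancelling $\theta$,
we get $\gamma\geq(1-5\ep)/(1+3\ep)$.
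Now let $\ep\to0$.
\end{proof}

\begin{thm}\label{McDuff}
Let $A$ be a unital separable $\JS$-stable $C^*$-algebra with $T(A)\neq\emptyset$,
and let $\alpha:G\curvearrowright A$ be an action.
For every $k\geq2$ there is a unital homomorphism
$M_k\to(A_\infty)^\alpha/((A_\infty)^\alpha\cap J)$.
\end{thm}
\begin{proof}
Write $A\cong A\otimes\JS^{\otimes\infty}$.
The weak closure of $\JS$ in the GNS representation of $\omega$ is a II$_1$-factor,
so it contains $M_k$ unitally.
By Kaplansky's density theorem, approximate the matrix units in $\lVert\cdot\rVert_\omega$
by sequences of contractions in $\JS$,
and put the $n$-th terms in the $n$-th copy of $\JS$.
Every trace of $A$ restricts to $\omega$ on each copy.
We thus obtain a unital copy of $M_k$ in $M=A_\infty/(A_\infty\cap J)$.
Let $D_0\subset A_\infty$ be a separable unital invariant subalgebra
whose image $D\subset M$ contains it.

Passing to a subsequence, $(x_n)_n\mapsto(x_{l_n})_n$,
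is an equivariant unital endomorphism of $A_\infty$ which maps $A_\infty\cap J$ into itself.
If $l_n$ increases fast enough, it moves $D_0$ into the commutant
of any given separable subalgebra of $A_\infty$.
Inductively we get a sequence of equivariant unital homomorphisms $D\to M$
with commuting ranges.
They combine to an equivariant unital homomorphism $\Lambda:B\to M$,
where $B$ is the infinite maximal tensor power of $D$.

Let $K\subset G$ be finite and non-empty, and let $\ep>0$.
Take $\Phi$ from Proposition \ref{large} for $F=K^{-1}K$,
lift $\Lambda\circ\Phi$ to a c.p.c.\ map $\tilde\Phi:M_k\to A_\infty$, and set
$\Phi_K=\lvert K\rvert^{-1}\sum_{g\in K}\alpha_g\circ\tilde\Phi$.
For any limit trace $\tau$ and $u\in U(M_k)$,
\[
\tau(\Phi_K(u)^*\Phi_K(u))
=\frac1{\lvert K\rvert^2}\sum_{g,h\in K}
\re(\tau\circ\alpha_g\circ\Lambda)\bigl(\Phi(u)^*\alpha_{g^{-1}h}(\Phi(u))\bigr)
\geq1-\ep.
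\]
Also $\lVert\alpha_g\circ\Phi_K-\Phi_K\rVert\leq
\lvert gK\triangle K\rvert/\lvert K\rvert$.
Let $K$ run through a F{\o}lner sequence and let $\ep\to0$.
The diagonal argument, applied to sequences of c.p.c.\ maps $M_k\to A$,
gives a c.p.c.\ map $\Phi_\infty:M_k\to(A_\infty)^\alpha$ with
$1-\Phi_\infty(u)^*\Phi_\infty(u)\in J$ for all $u\in U(M_k)$.
Modulo $J$, this map is unital and carries unitaries to unitaries.
Its multiplicative domain is therefore all of $M_k$.
\end{proof}

\section{$\JS$-stability of crossed products}

In this section we deduce the main result (Corollary \ref{main})
from Theorem \ref{McDuff}.
Throughout, $A$ is a unital simple separable nuclear $\JS$-stable $C^*$-algebra
with $T(A)\neq\emptyset$, and $\alpha:G\curvearrowright A$ is an action.
The first two statements prove a case of equivariant property (SI),
following \cite{MS2,S2,Sz2}.

\begin{lem}\label{comparison}
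Let $e,f\in A_\infty$ be positive contractions such that $e\in J$, $f^2-f\in J$,
and $\inf_\tau\tau(f)>0$, where $\tau$ runs over limit traces.
For any positive $y\in A$ of norm one,
there exists $r\in A^\infty$ with $r^*r=e$ and $yr=fr=r$.
\end{lem}
\begin{proof}
Put $w=yf$, and represent $w$ and $e$ by positive contractions $w_n$ and $e_n$.
Let $0<\delta<1$ and $b=(y-1+\delta)_+\neq0$.
By simplicity we can write $1=\sum_ia_i^*ba_i$.
Since $f$ commutes with $A$, every limit trace satisfies
\[
\tau(f)=\sum_i\tau(a_i^*bfa_i)\leq\tau(bf)\sum_i\lVert a_i\rVert^2.
\]
Moreover $(w-1+\delta)_+$ equals $bf$ modulo $J$.
So the traces of $b_n=(w_n-1+\delta)_+$ are uniformly bounded away from zero
for large $n$.
Hence, for large $n$ and all $\tau\in T(A)$,
\[
d_\tau((e_n-\delta)_+)\leq\delta^{-1}\tau(e_n)<\tau(b_n)\leq d_\tau(b_n).
\]
By (3) of Section 2 there is $t_n$ with
$\lVert t_n^*b_nt_n-(e_n-\delta)_+\rVert<\delta$.
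Then $r_n=b_n^{1/2}t_n$ is a contraction with
$\lVert r_n^*r_n-e_n\rVert\leq2\delta$ and $\lVert(1-w_n)r_n\rVert\leq\delta$.
The diagonal argument gives $r$ with $r^*r=e$ and $wr=r$.
As $w\leq y\leq1$ and $w\leq f\leq1$, we conclude that $yr=fr=r$.
\end{proof}

\begin{prop}\label{SI}
Let $e,f$ be as in Lemma \ref{comparison}, and suppose that they are fixed by $\alpha$.
Then there exists $s\in(A_\infty)^\alpha$ with $s^*s=e$ and $fs=s$.
\end{prop}
\begin{proof}
Let $H$ be the normal subgroup of those $g\in G$ for which $\alpha_g$ is inner.
We first find $s\in A^\infty$ such that
\begin{equation}\label{orth}
fs=s,\qquad s^*as=ae\quad(a\in A),\qquad s^*\alpha_g(s)=0\quad(g\notin H).
\end{equation}
By the diagonal argument, it suffices to achieve this up to $2\ep$,
for $a$ in a finite set $X\ni1$ and $g$ in a finite set $S\subset G\setminus H$.

By nuclearity, there are a unital completely positive map $\kappa:A\to M_n$
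and a completely positive map $\lambda:M_n\to A$ with
$\lVert a-\lambda(\kappa(a))\rVert<\ep$ for $a\in X$.
The matrix $(\lambda(e_{ij}))_{i,j}$ is positive,
so $\lambda(e_{ij})=\sum_{l=1}^nc_{li}^*c_{lj}$ for some $c_{li}\in A$.
After replacing $\kappa$ by its $n$-fold direct sum and reindexing,
the approximation to $a$ reads $\sum_{i,j}\kappa(a)_{ij}c_i^*c_j$.
Fix a pure state $\rho$, with GNS representation $\pi_\rho$ and cyclic vector $\xi$.
Apply Glimm's lemma to $\kappa$ and $\pi_\rho$,
and approximate the columns of the isometry by vectors $\pi_\rho(d_i)\xi$.
This gives $d_i\in A$ such that
\[
\Bigl\lVert a-\sum_{i,j}\rho(d_i^*ad_j)c_i^*c_j\Bigr\rVert<\ep\qquad(a\in X).
\]

Choose $\delta>0$ with $\delta(\sum_i\lVert c_i\rVert)^2<\ep$.
There is a positive $y\in A$ of norm one such that
\begin{equation}\label{excise}
\lVert y(d_i^*ad_j-\rho(d_i^*ad_j))y\rVert<\delta\quad\text{and}\quad
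\lVert yd_i^*\alpha_g(d_j)\alpha_g(y)\rVert<\delta
\end{equation}
for all $i,j$, $a\in X$ and $g\in S$.
Indeed, excision gives the first family of inequalities.
Suppose that a positive $x$ of norm one satisfies some of the inequalities.
Every positive $y$ of norm one in the hereditary subalgebra generated by
$(x-1+\eta)_+$ has $\lVert xy-y\rVert\leq\eta$,
and so satisfies them too if $\eta$ is small.
Thus Kishimoto's lemma allows us to add the remaining inequalities one at a time.

Take $r$ from Lemma \ref{comparison} and put $s=\sum_id_irc_i$.
Then $fs=s$.
Using $r=yr$, $r^*r=e\in A_\infty$ and \eqref{excise}, we get
\[
\Bigl\lVert s^*as-\sum_{i,j}\rho(d_i^*ad_j)c_i^*c_j\,e\Bigr\rVert<\ep
\quad\text{and}\quad\lVert s^*\alpha_g(s)\rVert<\ep.
\]
Hence \eqref{orth} has a solution $s$.

Expanding $(as-sa)^*(as-sa)$ and using \eqref{orth} gives zero, so $s\in A_\infty$.
The group $H$ acts trivially on $A_\infty$, and $G/H$ is amenable.
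For a non-empty finite $K\subset G/H$, put
$s_K=\lvert K\rvert^{-1/2}\sum_{g\in K}\alpha_g(s)$.
Since $\alpha_g(s)^*\alpha_h(s)=\delta_{g,h}e$ for $g,h\in G/H$, we have
\[
s_K^*s_K=e,\qquad fs_K=s_K,\qquad
\lVert\alpha_g(s_K)-s_K\rVert^2\leq\lvert gK\triangle K\rvert/\lvert K\rvert.
\]
A F{\o}lner sequence and the diagonal argument finish the proof.
\end{proof}

\begin{thm}\label{embed}
The algebra $(A_\infty)^\alpha$ contains a unital copy of $\JS$.
\end{thm}
\begin{proof}
Let $k\geq2$.
Compose the homomorphism of Theorem \ref{McDuff} with evaluation at $1$,
and lift the result to a homomorphism $C_0((0,1],M_k)\to(A_\infty)^\alpha$.
Let $c_i$ be the image of the function $t\mapsto te_{1i}$.
Then $c_1\geq0$ and $c_ic_j^*=\delta_{ij}c_1^2$.
The positive contraction $e=1-\sum_ic_i^*c_i$ lies in $J$,
and $f=c_1$ is a projection modulo $J$ on which every limit trace is $1/k$.
Proposition \ref{SI} supplies the element $s$ in (2) of Section 2.
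So $I(k,k{+}1)$ maps unitally into $(A_\infty)^\alpha$.

Next let $p,q$ be coprime and $k\geq pq$.
Both $k$ and $k+1$ are non-negative integer combinations of $p$ and $q$.
Hence $I(p,q)$ has unital representations $\rho_0$ in $M_k$ and $\rho_1$ in $M_{k+1}$
which are sums of the two irreducible endpoint representations.
The endpoint multiplicities of $\rho_0\otimes1$ and $1\otimes\rho_1$
differ by an integer multiple of $(q,-p)$.
Point evaluations connect $q$ copies of the first endpoint to $p$ copies of the second,
and unitary groups of matrices are connected.
Thus $\rho_0\otimes1$ and $1\otimes\rho_1$ are homotopic,
and a homotopy is a unital homomorphism $I(p,q)\to I(k,k{+}1)$.

Every building block of $\JS$ therefore maps unitally into $(A_\infty)^\alpha$.
The diagonal argument, applied to a countable dense
$\mathbb Q[i]$-$*$-subalgebra of their union,
gives a unital homomorphism from $\JS$ (cf.\ \cite[Proposition 2.2]{TW}).
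It is injective because $\JS$ is simple.
\end{proof}

The last step is the usual intertwining argument
(\cite[Theorem 7.2.2]{R1}; see also \cite{Sz1}).

\begin{cor}\label{main}
Let $A$ be a unital simple separable nuclear $\JS$-stable $C^*$-algebra
with $T(A)\neq\emptyset$,
and let $\alpha$ be an action of a countable discrete amenable group $G$ on $A$.
Then $(A,\alpha)$ is strongly cocycle conjugate to $(A\otimes\JS,\alpha\otimes\id)$,
and $A\rtimes_\alpha G$ is $\JS$-stable.
\end{cor}
\begin{proof}
Put $C=A\otimes\JS$ and $\beta=\alpha\otimes\id$, and identify $A$ with $A\otimes1$.
The copy of $\JS$ from Theorem \ref{embed} and $1\otimes\JS$ generate
a copy of $\JS\otimes\JS$ in $(C^\infty\cap A')^\beta$.
Unitaries in it which approximate the flip
conjugate any finite subset of $C$ almost into $A^\infty$.
Lifting them, we find unitaries $u\in C$ for which
$\lVert[u,a]\rVert$, $\lVert\beta_g(u)-u\rVert$ and $\operatorname{dist}(u^*cu,A)$
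are as small as we wish, for any finitely many $a\in A$, $g\in G$ and $c\in C$.

Let $(a_i)_i$ and $(c_i)_i$ be dense in $A$ and $C$, and let $G=\{g_1,g_2,\dots\}$.
Inductively choose $u_n\in U(C)$ and $a_{i,n}\in A$ such that,
with $v_n=u_1\cdots u_n$,
\[
\lVert v_n^*c_iv_n-a_{i,n}\rVert<2^{-n},\qquad
\lVert\beta_{g_i}(u_n)-u_n\rVert<2^{-n}\qquad(i\leq n),
\]
and $\lVert[u_n,a]\rVert<2^{-n}$ when $a$ is one of $a_1,\dots,a_n$
or one of the $a_{i,l}$ with $l<n$.
Then $\mu(a)=\lim_nv_nav_n^*$ defines an isometric homomorphism $A\to C$.
It is onto, since $\lVert\mu(a_{i,n})-c_i\rVert<2^{1-n}$.
The limits $w_g=\lim_nv_n\beta_g(v_n^*)$ exist,
and $\mu\circ\alpha_g=\Ad w_g\circ\beta_g\circ\mu$.
For $x_n=\mu^{-1}(v_n^*)$ we get
\[
\mu(x_n\alpha_g(x_n^*))=v_n^*w_g\beta_g(v_n)w_g^*\to w_g^*,
\]
so $\mu$ and $(x_n)_n$ implement a strong cocycle conjugacy.
In particular
$A\rtimes_\alpha G\cong C\rtimes_\beta G\cong(A\rtimes_\alpha G)\otimes\JS$.
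\end{proof}

\begin{rem}
An algebra in the class $\mathcal C_0$ of \cite{MS1} is unital, simple, separable,
nuclear and $\JS$-stable by definition.
It has a tracial state because its tensor product with the universal UHF algebra
has tracial rank zero.
As $\Z^N$ and finite groups are amenable,
Theorem \ref{embed} and Corollary \ref{main} contain
Theorem 4.7 and Corollaries 4.9 and 4.10 of \cite{MS1}.
\end{rem}

\end{document}
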